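\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Hy}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Selberg's theorem for thin groups]{Selberg's $3/16$ Theorem for Thin Groups and Counting of Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Selberg \cite{Se} showed that the congruence covers of the modular surface have a uniform spectral gap. Bourgain, Gamburd and Sarnak \cite{BGS11} extended this to subgroups of infinite index in $\SL_2(\Z)$. We give a short proof of their theorem, including the expansion property on which it rests. The proof uses no sum-product estimate, no product theorem and no Balog--Szemer\'edi--Gowers theorem. Nor does it need strong approximation or the list of subgroups of $\SL_2(\Fp)$.

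Throughout, $\Lambda$ is a finitely generated subgroup of $\SL_2(\Z)$ whose limit set has Hausdorff dimension $\delta>\frac12$, and $\Lambda(q)$ is the kernel of reduction modulo $q$. For $\Gamma$ of finite index in $\Lambda$, the bottom of the Laplace spectrum on $L^2(\Gamma\backslash\Hy)$ is the simple eigenvalue $\lambda_0=\delta(1-\delta)$. We write $\lambda_1(\Gamma)$ for the infimum of the rest of the spectrum. The result in question is Theorem 1.1 of \cite{BGS11}.

\begin{theorem}\label{t:main}
There is $\eps=\eps(\Lambda)>0$ such that $\lambda_1(\Lambda(q))\ge\lambda_0+\eps$ whenever $q\ge1$ is square-free.
\end{theorem}

Fix a finite symmetric generating set $S$ of $\Lambda$ containing the identity. Groups act on functions by $(s\xi)(g)=\xi(s^{-1}g)$. In section \ref{s:gap} we deduce Theorem \ref{t:main} from the following statement, which is proved in sections \ref{s:approx}--\ref{s:end}.

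\begin{theorem}\label{t:exp}
There is $\kappa>0$ such that, for every square-free $q$ and every $\xi\in\ell^2(\Lambda/\Lambda(q))$ of mean zero,
\[
\sum_{s\in S}\|s\xi-\xi\|^2\ge\kappa\|\xi\|^2 .
\]
\end{theorem}

In \cite{BGS11} this is quoted from \cite{BGS10}, where it is established for all non-elementary groups by the method of Bourgain and Gamburd \cite{BG}. That proof requires a sum-product theorem in $\Z/q\Z$, an extension of Helfgott's product theorem \cite{He} to square-free moduli, the noncommutative Balog--Szemer\'edi--Gowers theorem \cite{Ta}, and an estimate for escape from subgroups. Varj\'u \cite{Va} found a shorter route, which starts from the product theorem modulo primes, and the latter was proved anew in \cite{BGT,PS}. Without a product theorem, uniform gaps were obtained by Gamburd \cite{Ga} for $\delta>\frac56$ and prime $q$, and by Calder\'on and Magee \cite{CM} for Schottky groups with $\delta>\frac45$. Their gaps are explicit, whereas ours is not. We do not treat the companion result of \cite{BGS11} on resonances for $\delta\le\frac12$.

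We turn to the idea of the proof. Let $q^{-\alpha}$ be the probability, for the worst moduli $q$, that the random walk on $\Lambda/\Lambda(q)$ is back at the identity after a large multiple of $\log q$ steps. By the multiplicity argument of Sarnak and Xue \cite{SX} it is enough to show that $\alpha>2$. Suppose that $\alpha\le 2$. Because $\alpha$ is extremal, a level set of the walk yields an approximate group of size $q^\alpha$ (section \ref{s:approx}). Its generic elements have at most $q^{\alpha/3}$ distinct traces (section \ref{s:upper}). On the other hand, the character table of $\SL_2(\Fp)$ forces at least $q^{\alpha-1}$ traces (section \ref{s:char}), and the integer matrices of norm at most $q$ supply at least $q^{\delta}$ traces (section \ref{s:count}). Hence
\[
3\delta\le\alpha\le\tfrac32,
\]
which is impossible for $\delta>\frac12$.

The upper bound for traces is an argument of Helfgott \cite[Proposition 4.1]{He}, combined with the bound for tori familiar from \cite{BGT,PS}. What appears to be new is the use of extremality to produce the approximate group, and the observation that for $\delta>\frac12$ the two lower bounds can replace the product theorem. Other borrowed ideas are credited where they occur.

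We rely on the following classical results. Matrices carry the operator norm.

\begin{enumerate}
\item[(A)] (Patterson \cite{Pa}, Sullivan \cite{Su}.) The series $\sum_{\gamma\in\Lambda}\|\gamma\|^{-\sigma}$ converges for $\sigma>2\delta$ and diverges for $\sigma<2\delta$.
\item[(B)] (Patterson \cite{Pa}, Lax and Phillips \cite{LP}.) For $\Gamma$ of finite index in $\Lambda$, the bottom of the spectrum of $\Gamma\backslash\Hy$ is $\delta(1-\delta)$. It is a simple, isolated eigenvalue with a positive eigenfunction.
\item[(C)] (Frobenius; see the character table in \cite[\S5.2]{FH}.) Let $p$ be an odd prime and $\chi$ a nontrivial irreducible character of $\SL_2(\Fp)$. Then $\chi(1)\ge(p-1)/2$, and the average of $\chi$ over the noncentral elements of any given trace has modulus at most $2$.
\end{enumerate}

Since $\Lambda$ is non-elementary, it is Zariski dense in $\SL_2$ and contains a hyperbolic element. We also use the divisor bound. In particular $C^{\omega(q)}=q^{o(1)}$ for fixed $C>0$, where $\omega(q)$ is the number of primes dividing $q$.

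\section{From expansion to the spectral gap}\label{s:gap}

Here we assume Theorem \ref{t:exp} and prove Theorem \ref{t:main}. Such comparisons go back to Brooks \cite{Br} and Burger \cite{Bu}. As in \cite[\S2]{BGS11}, we divide by the ground state (see also \cite{BP}) and apply the gap of the base surface to the length of a vector-valued function. The only other ingredient is the Poincar\'e inequality on one disc. Implied constants are independent of $q$.

Let $X=\Lambda\backslash\Hy$, and let $\varphi>0$ be its ground state, with $\int_X\varphi^2=1$. The space $L^2(\Lambda(q)\backslash\Hy)$ is the orthogonal sum of the functions lifted from $X$ and the functions whose average over $\Lambda/\Lambda(q)$ vanishes. The Laplacian respects this splitting. On the first summand the gap is $\lambda_1(\Lambda)-\lambda_0>0$, by (B). On the second it suffices to bound from below the Rayleigh quotient of a smooth, compactly supported function, which we write as $\varphi u$.

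Since $|\nabla(\varphi u)|^2=\varphi^2|\nabla u|^2+\nabla\varphi\cdot\nabla(\varphi|u|^2)$, integration by parts gives
\begin{equation}\label{e:ground}
\int|\nabla(\varphi u)|^2-\lambda_0\int|\varphi u|^2=\int\varphi^2|\nabla u|^2 .
\end{equation}
Define $U:\Hy\to\ell^2(\Lambda/\Lambda(q))$ by $U(z)(\gamma)=u(\gamma^{-1}z)$. Each $U(z)$ has mean zero, and $U(sz)=sU(z)$ for $s\in\Lambda$. By \eqref{e:ground}, we must show that
\begin{equation}\label{e:goal}
\int_X\varphi^2\|U\|^2\ll\cE,\qquad\text{where}\quad \cE=\int_X\varphi^2\|\nabla U\|^2 .
\end{equation}

Fix hyperbolic discs $D_0,D\subset\Hy$ with $sD_0\subset D$ for all $s\in S$. As $D$ is relatively compact, $\int_D\psi\ll\int_X\varphi^2\psi$ for every $\Lambda$-invariant $\psi\ge0$. Let $\xi$ be the average of $U$ over $D$. The Poincar\'e inequality, applied to each coordinate, gives $\int_D\|U-\xi\|^2\ll\cE$. For $s\in S$ we have
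\[
\|s\xi-\xi\|\le\|\xi-U(z)\|+\|U(sz)-\xi\| .
\]
Squaring and integrating over $z\in D_0$, we get $\|s\xi-\xi\|^2\ll\cE$. Theorem \ref{t:exp} now gives $\|\xi\|^2\ll\cE$, and therefore
\begin{equation}\label{e:local}
\int_D\|U\|^2\ll\cE .
\end{equation}

The function $\|U\|$ is Lipschitz and compactly supported on $X$, and its gradient is bounded by $\|\nabla U\|$. Put $b=\int_X\varphi^2\|U\|$. Then \eqref{e:ground}, applied on $X$ to $\varphi\|U\|$, yields
\begin{equation}\label{e:base}
(\lambda_1(\Lambda)-\lambda_0)\int_X\varphi^2(\|U\|-b)^2\le\cE .
\end{equation}
In particular $\int_D(\|U\|-b)^2\ll\cE$, so that $b^2\ll\cE$ by \eqref{e:local}. Together with \eqref{e:base} this proves \eqref{e:goal}.

\section{Return probabilities and approximate groups}\label{s:approx}

From now on all moduli are square-free, and $G_q=\SL_2(\Z/q\Z)=\prod_{p\mid q}G_p$. Let $\mu$ be the uniform probability measure on $S$, and let $\mu_q^n$ be the image in $G_q$ of its $n$-th convolution power. Norms on $G_q$ refer to counting measure. Put
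\[
r_q(n)=\|\mu_q^n\|_2^2=\mu_q^{2n}(1)=\|\mu_q^{2n}\|_\infty .
\]
We have $q^{-3}\le r_q(n)\le r_q(0)=1$, and $r_q$ is log-convex in $n$ by the Cauchy--Schwarz inequality. Call a real number $a$ \emph{admissible} if there is $C>0$ such that
\begin{equation}\label{e:adm}
r_q(n)\le Cq^{-a}\qquad\text{for all $q$ and all $n\ge C\log q$}.
\end{equation}
Let $\alpha\in[0,3]$ be the supremum of the admissible numbers.

\emph{Until the end of section \ref{s:count} we assume that $\alpha\le2$.} Our first aim is to construct an approximate group of size $q^{\alpha+o(1)}$.

For each integer $j\ge1$ the number $\alpha+1/j$ is not admissible, so there are $q$ and $n\ge j\log q$ with $r_q(n)>jq^{-\alpha-1/j}$. This forces $q^3>j$. We thus obtain a sequence of pairs $(q,n)$ with $q\to\infty$ and $n/\log q\to\infty$, along which
\begin{equation}\label{e:seq}
r_q(n)\ge q^{-\alpha-o(1)},\qquad
r_d(n)\le d^{-\alpha}q^{o(1)}\quad\text{uniformly in }d\mid q .
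\end{equation}
The second inequality holds because every $a<\alpha$ is admissible. Until the end of section \ref{s:count}, asymptotic notation refers to this sequence and may depend on anything chosen independently of $q$.

\subsection{An almost invariant set}
We use the level set argument from the proof of Cheeger's inequality; compare \cite{ABS}. Let $f=\mu_q^n$. By log-convexity,
\[
\frac{\|\mu_q*f\|_2^2}{\|f\|_2^2}=\frac{r_q(n+1)}{r_q(n)}\ge r_q(n)^{1/n}\ge q^{-3/n}=1-o(1).
\]
The difference $\|f\|_2^2-\|\mu_q*f\|_2^2$ is half the average of $\|sf-s'f\|_2^2$ over $s,s'\in S$. As $1\in S$, we get $\|sf-f\|_2=o(\|f\|_2)$, and hence $\|s(f^2)-f^2\|_1=o(\|f\|_2^2)$, for all $s\in S$.

Put $\theta=\frac12\|f\|_2^2$ and $B_t=\{f^2>t\}$. Then
\[
\int_0^\infty\sum_{s\in S}|sB_t\,\triangle\,B_t|\,dt=o(\theta),\qquad
\int_{\theta^2}^\infty|B_t|\,dt\ge\sum_g\bigl(f(g)^2-\theta f(g)\bigr)=\theta .
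\]
So for some $t\ge\theta^2$ the set $B=B_t$ is nonempty and satisfies $|sB\,\triangle\,B|=o(|B|)$ for $s\in S$. Since $f(g)=f(g^{-1})$, the set $B$ is symmetric, and it is therefore almost invariant on the right as well. Since $f>\theta$ on $B$,
\begin{equation}\label{e:B}
|B|\le\theta^{-1}\le q^{\alpha+o(1)} .
\end{equation}

\subsection{Most triple products lie in a small set}
For $w\in G_q$ let
\[
E_w=\{(x,z)\in B\times B:\ xwz^{-1}\in B\},
\]
so that $\sum_w|E_w|=|B|^3$. For $E\subset G_q\times G_q$ put $\partial E=\sum_{s,s'\in S}|(s,s')E\setminus E|$. The contribution of $(s,s')$ to $\sum_w\partial E_w$ is the number of triples $x,y,z\in B$ for which one of $sx$, $sys'^{-1}$, $s'z$ lies outside $B$. Hence $\sum_w\partial E_w\le\beta^2|B|^3$ for some positive $\beta=o(1)$.

Let $H_0=\{w:\partial E_w<\beta|E_w|\}$. Then $\sum_{w\notin H_0}|E_w|\le\beta|B|^3$. In other words,
\begin{equation}\label{e:most}
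x^{-1}yz\in H_0\quad\text{for all but at most $\beta|B|^3$ triples $x,y,z\in B$}.
\end{equation}

The definition of $\alpha$ prevents an almost invariant set from being small. Indeed, let $E=E_w$ with $w\in H_0$, and let $P$ be left convolution by $\mu_q\otimes\mu_q$. This operator is self-adjoint, and $\langle P1_E,1_E\rangle\ge(1-\beta)|E|$. Take $a$ and $C$ as in \eqref{e:adm}, and $m=\lceil C\log q\rceil$. Jensen's inequality for the spectral measure of $1_E$ gives
\[
(1-\beta)^{2m}|E|\le\langle P^{2m}1_E,1_E\rangle\le r_q(m)^2|E|^2\le C^2q^{-2a}|E|^2 .
\]
Here $(1-\beta)^{2m}=q^{-o(1)}$, and $a<\alpha$ is arbitrary. Thus $|E_w|\ge q^{2\alpha-o(1)}$ uniformly in $w\in H_0$. Now $H_0$ is nonempty by \eqref{e:most}, while $|E_w|\le|B|^2$ and $\sum_w|E_w|=|B|^3$. Putting $H=H_0\cup H_0^{-1}$ and using \eqref{e:B}, we conclude that
\begin{equation}\label{e:BH}
|B|=q^{\alpha+o(1)},\qquad |H|\le q^{\alpha+o(1)} .
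\end{equation}

\subsection{From most products to all products}
We finish with a count of paths in the manner of Ruzsa and Gowers (see \cite{Ta}). Let $A$ consist of those $y\in B$ for which $x^{-1}yz\in H$ for all but at most $\sqrt\beta\,|B|^2$ pairs $x,z\in B$. This set is symmetric, and $|B\setminus A|\le\sqrt\beta\,|B|$ by \eqref{e:most}. So $A$ is almost invariant under $S$, hence under each fixed element of $\Lambda$. Moreover $f(A)\ge\theta|A|\ge q^{-o(1)}$.

Fix $k\ge1$. For each $g$ in the product set $A^k$ choose a factorization $g=y_1\cdots y_k$ with $y_i\in A$. For large $q$, at least half of the tuples $x_0,\dots,x_k\in B$ satisfy
\[
w_i:=x_{i-1}^{-1}y_ix_i\in H\qquad(1\le i\le k).
\]
From $(x_0,x_k,w_1,\dots,w_k)$ we recover $g=x_0w_1\cdots w_kx_k^{-1}$, then the $y_i$, and then all the $x_i$. Therefore $\frac12|A^k||B|^{k+1}\le|B|^2|H|^k$. In view of \eqref{e:BH}, we have proved the following.

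\begin{prop}\label{p:A}
Along our sequence there are symmetric subsets $A$ of the image of $\Lambda$ in $G_q$ such that, for each fixed $k\ge1$ and $\gamma\in\Lambda$,
\[
|A^k|=q^{\alpha+o(1)},\qquad \mu_q^n(A)\ge q^{-o(1)},\qquad |\gamma A\cap A|=(1-o(1))|A| .
\]
In particular, each fixed $\gamma\in\Lambda$ reduces into $A^2$ once $q$ is large.
\end{prop}

\section{Upper bound for the number of traces}\label{s:upper}

We show next that, after a translation taken from a fixed finite set, the elements of $A^2$ have only about $q^{\alpha/3}$ traces. Fix $\eta>0$ and a hyperbolic element $h\in\Lambda$, with eigenvalues $\rho^{\pm1}$.

\subsection{Products of three centralizers}
The group $\SL_2$ acts on matrices of trace zero by $g\cdot x=gxg^{-1}$. It preserves the form $(x,y)=\tr(xy)$, which is nondegenerate outside characteristic $2$. For $g\in\SL_2$ put
\[
v=g-g^{-1},\qquad c_j=(v,h^j\cdot v),\qquad
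\Phi(g)=2c_0\prod_{0\le i<j\le2}(c_i^2-c_j^2).
\]
Then $\Phi$ is an integer polynomial in the entries of $g$. It does not vanish identically on $\SL_2$: if $g=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in a real eigenbasis of $h$, then $c_j=-4(\rho^{2j}+\rho^{-2j})$.

Let $g\in G_p$ satisfy $\Phi(g)\ne0$, so that $p$ is odd. We claim that for every $y\in G_p$ the equation
\begin{equation}\label{e:euler}
z_1\,h\,z_2\,h^2z_3=y
\end{equation}
has at most $8$ solutions $z_1,z_2,z_3\in G_p$ commuting with $g$.

Put $u=h^{-1}\cdot v$, $w=h^2\cdot v$ and $x=z_2\cdot w$. The $z_i$ fix $v$, so $y\cdot v=(z_1h)\cdot x$ and
\[
(u,x)=(v,y\cdot v),\qquad (v,x)=c_2,\qquad (x,x)=c_0 .
\]
The Gram determinant of $u,v$ is $c_0^2-c_1^2\neq0$. The first two equations therefore determine the projection of $x$ to the span of $u$ and $v$. The orthogonal complement is a nondegenerate line, so the third equation leaves at most two choices for $x$.

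Fix one of them. The matrices $v,w$ are independent, since $c_0^2\ne c_2^2$. So are $u,x$, because $x=tu$ would give $t^2=1$ and $c_2=tc_1$. An element of $G_p$ is determined up to sign by its action on two independent matrices of trace zero, since those commuting with a given nonscalar matrix form a line. Now $z_2$ sends $v,w$ to $v,x$, and $z_1h$ sends $u,x$ to $v,y\cdot v$. Thus there are at most two choices for each of $z_1$ and $z_2$, and these determine $z_3$. This proves the claim.

\subsection{Traces of generic elements}
Call $g\in G_q$ \emph{generic} if $\gcd(\Phi(g),q)\le q^\eta$, and let $\cT\subset\Z/q\Z$ be the set of traces of the generic elements of $A^4$. Take a generic $g\in A^4$, and let $Y$ be the set of elements of $A^2$ that commute with it.

Modulo a prime dividing $\Phi(g)$, equation \eqref{e:euler} has at most $|G_p|^2\le p^6$ solutions. Also $YhYh^2Y\subset A^{10}$ for large $q$. Hence
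\[
|Y|^3\le8^{\omega(q)}q^{6\eta}|A^{10}|,\qquad\text{so that}\qquad |Y|\le q^{\alpha/3+2\eta+o(1)}
\]
uniformly in $g$. The fibres of the map $a\mapsto aga^{-1}$ on $A$ have size at most $|Y|$. So at least $|A|/|Y|$ elements of $A^6$ have the same trace as $g$. Since $|A^6|/|A|=q^{o(1)}$, it follows that $|\cT|\le q^{\alpha/3+2\eta+o(1)}$.

\subsection{Making an element generic}
We need a form of escape from subvarieties (cf.\ \cite{EMO}) that works for most primes dividing $q$ at once. The polynomial $Q(x)=\Phi(x)\Phi(hx)$ is not identically zero on the irreducible variety $\SL_2$. Choose $x_0\in\Lambda$ with $Q(x_0)\ne0$. The functions $x\mapsto Q(xg)$ on $\SL_2$, for $g\in\Lambda$, span a $\Q$-vector space $V$ of finite dimension $l$. For $x\in\Lambda$ let $e_x\in V^*$ be evaluation at $x$.

By Zariski density and irreducibility, no finite union of proper subspaces of $V^*$ contains all the $e_x$. Choosing elements one at a time, we find a finite set $F\subset\Lambda$ with $|F|>\max(l,l/\eta)$ such that any $l$ of the $e_s$, $s\in F$, form a basis of $V^*$. All the $e_x$ lie in one lattice, since they take integer values on a spanning set of $V$. So there is an integer $N_0\ge1$ such that every $N_0e_x$ is an integer combination of each of these finitely many bases.

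Let $g\in\Lambda$. If a prime $p$ divides $Q(sg)$ for $l$ different $s\in F$, then it divides $N_0Q(xg)$ for all $x\in\Lambda$, and in particular it divides $N=N_0|Q(x_0)|$. As $q$ is square-free,
\[
\prod_{s\in F}\gcd(Q(sg),q)\le N^{|F|}q^{l}.
\]
Hence some $s\in F$ has $\gcd(Q(sg),q)\le Nq^{l/|F|}$. For large $q$ this is at most $q^\eta$, and then both $sg$ and $hsg$ are generic. For large $q$ the set $F\cup hF$ also reduces into $A^2$. We arrive at the following result.

\begin{prop}\label{p:T}
Given $\eta>0$, there are a finite set $F\subset\Lambda$, independent of $q$, and sets $\cT\subset\Z/q\Z$ with
\[
|\cT|\le q^{\alpha/3+2\eta+o(1)},
\]
such that for large $q$ every $g\in A^2$ has some $s\in F$ with $\tr(sg)\in\cT$ and $\tr(hsg)\in\cT$.
\end{prop}

\section{Characters and the distribution of traces}\label{s:char}

The first lower bound for $|\cT|$ comes from estimating the probability that the walk has a prescribed trace.

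The irreducible representations of $G_q$ are the tensor products of those of the $G_p$, $p\mid q$. Accordingly
\begin{equation}\label{e:dec}
\ell^2(G_q)=\bigoplus_{d\mid q}L_d ,
\end{equation}
where $L_d$ collects the representations whose factor at $p$ is nontrivial exactly when $p\mid d$. Each $L_d$ is invariant under left and right translations, and consists of functions lifted from $G_d$. Let $f_d$ be the component of $f=\mu_q^n$ in $L_d$. Projecting $f$ onto all the functions lifted from $G_d$, we see that
\[
\|f_d\|_2^2\le\frac{|G_d|}{|G_q|}\,r_d(n)\ll\frac{d^3}{q^3}\,r_d(n).
\]

Let $K_t$ be convolution with the indicator function of $\{g:\tr g=t\}$. This is a class function, so $K_t$ acts on the representation with character $\chi$ by the scalar $\chi(1)^{-1}\sum_{\tr g=t}\chi(g)$. At most $2p^2$ elements of $G_p$ have trace $t$. So modulo a prime the scalar is $O(p^2)$ for the trivial character, and by (C) it is $O(p)$ for all the others. Taking the product over $p\mid q$, we find that $K_t$ has norm at most $q^{2+o(1)}/d$ on $L_d$.

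Using the symmetry of $f$, then \eqref{e:seq} and $\alpha\le2$, we obtain, uniformly in $s$ and $t$,
\[
\mu_q^{2n}\{g:\tr(sg)=t\}=\langle K_tf,sf\rangle
\le q^{-1+o(1)}\sum_{d\mid q}d^2r_d(n)\le q^{1-\alpha+o(1)} .
\]
Sum this over $s\in F$ and $t\in\cT$. By Propositions \ref{p:A} and \ref{p:T},
\[
q^{-o(1)}\le\mu_q^n(A)^2\le\mu_q^{2n}(A^2)\le|\cT|\,q^{1-\alpha+o(1)} .
\]
Thus $\alpha-1\le\alpha/3+2\eta$ for every $\eta>0$, which gives the following.

\begin{prop}\label{p:up}
If $\alpha\le2$, then $\alpha\le\frac32$.
\end{prop}

\section{Counting lattice points in the approximate group}\label{s:count}

For the second lower bound we estimate in two ways the size of
\[
\cM=\{\gamma\in\Lambda:\ \|\gamma\|\le q,\ \ \gamma\bmod q\in A^2\}.
\]

\subsection{Upper bound}
We first check that only $q^{o(1)}$ matrices $\gamma\in\SL_2(\Z)$ of norm $O(q)$ have given integer values of $\tr\gamma$ and $\tr(h\gamma)$.

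The field $\Q(\rho)$ is real quadratic; denote its conjugation by a prime. In a fixed basis of two conjugate eigenvectors of $h$ we have $\gamma=\left(\begin{smallmatrix}x&y\\y'&x'\end{smallmatrix}\right)$. Here $y,y'=O(q)$, and $N_1y$ is an algebraic integer for a fixed integer $N_1\ge1$. The two traces $x+x'$ and $\rho x+\rho'x'$ determine $x$, and hence the norm $yy'=xx'-1$. If this norm is zero, then $y=0$. Otherwise the divisor bound leaves $q^{o(1)}$ possibilities for the ideal $(N_1y)$. The unit group has rank one, so each such ideal has $O(\log q)$ generators whose two conjugates are $O(q)$. This proves the assertion.

For $\gamma\in\cM$, Proposition \ref{p:T} provides $s\in F$ such that the integers $\tr(s\gamma)$ and $\tr(hs\gamma)$ reduce into $\cT$. These integers are $O(q)$, so there are $O(|\cT|^2)$ possible pairs. Applying the assertion to $s\gamma$, we get
\begin{equation}\label{e:Mup}
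|\cM|\le|\cT|^2q^{o(1)} .
\end{equation}

\subsection{Lower bound}
We shall run a random walk whose steps are uniform in a large fixed ball of $\Lambda$. To control it we use the following inequality of Herz type \cite{Hz}: for $R\ge2$ and unit vectors $v\in\R^2$,
\begin{equation}\label{e:herz}
\sum_{\gamma\in\Lambda,\ \|\gamma\|\le R}|\gamma v|^{-1}\ll R\log R .
\end{equation}
To prove it, take a small neighbourhood $\Omega$ of the identity in $\SL_2(\R)$ whose translates $\Omega\gamma$ are disjoint. This bounds the sum by a constant times $\int_{\|g\|\le2R}|gv|^{-1}dg$. By rotation invariance we may take $v=(1,0)$. Write the columns of $g$ as $x$ and $x^\perp/|x|^2+tx$, so that Haar measure is $dx\,dt$. The domain of integration lies in $(2R)^{-1}\le|x|\le2R$, $|t|\le2R/|x|$. So the integral is at most $4R\int|x|^{-2}dx\ll R\log R$, as required.

Fix $1<\sigma_1<2\delta<\sigma_2$. By (A), the number of $\gamma\in\Lambda$ with $\|\gamma\|\le R$ is not $O(R^{\sigma_1}\log R)$. By \eqref{e:herz} we can therefore fix $R\ge 2$ so that the uniform probability measure $\nu$ on these elements satisfies
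\[
\sum_\gamma\nu(\gamma)|\gamma v|^{-1}\le R^{1-\sigma_1}|v|^{-1}\qquad(v\ne0).
\]
Let $m$ be the largest even integer with $R^m\le q$, and iterate this inequality $m$ times. Every $\gamma$ sends some unit vector to a vector of length $\|\gamma\|^{-1}$. Taking this vector for $v$ and keeping only one term, we find that the convolution power $\nu^m$ satisfies
\begin{equation}\label{e:point}
\nu^m(\gamma)\le R^{(1-\sigma_1)m}\|\gamma\|^{-1}\ll q^{1-\sigma_1}\|\gamma\|^{-1}.
\end{equation}

The measure $\nu$ is symmetric, and $\langle\nu*1_A,1_A\rangle=(1-o(1))|A|$ by Proposition \ref{p:A}. As $m$ is even and $m=O(\log q)$, Jensen's inequality gives
\[
q^{-o(1)}\le\frac{\langle\nu^m*1_A,1_A\rangle}{|A|}
=\sum_\gamma\nu^m(\gamma)\frac{|\gamma A\cap A|}{|A|}\le\nu^m(\cM).
\]
On the other hand, \eqref{e:point}, H\"older's inequality and the convergence of $\sum\|\gamma\|^{-\sigma_2}$ give
\[
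\nu^m(\cM)\ll q^{1-\sigma_1}\sum_{\gamma\in\cM}\|\gamma\|^{-1}\ll q^{1-\sigma_1}|\cM|^{1-1/\sigma_2}.
\]
Hence $|\cM|\ge q^{\sigma_2(\sigma_1-1)/(\sigma_2-1)-o(1)}$. Letting $\sigma_1$ and $\sigma_2$ tend to $2\delta>1$, we obtain
\[
|\cM|\ge q^{2\delta-o(1)} .
\]
Comparison with \eqref{e:Mup} shows that $|\cT|\ge q^{\delta-o(1)}$. Thus $\delta\le\alpha/3+2\eta$ for every $\eta>0$, and we have proved the following.

\begin{prop}\label{p:low}
If $\alpha\le2$, then $\alpha\ge3\delta$.
\end{prop}

\section{Proof of Theorem \ref{t:exp}}\label{s:end}

Since $\delta>\frac12$, Propositions \ref{p:up} and \ref{p:low} show that $\alpha>2$. So \eqref{e:adm} holds for some $a>2$ and some $C$. We conclude as in \cite{SX,BG}.

Let $P_q$ be left convolution by $\mu_q$ on $\ell^2(G_q)$. Suppose that $\lambda\in(0,1)$ is an eigenvalue of some $P_q$, and take the least such $q$. In the decomposition \eqref{e:dec}, the eigenvalues of $P_q$ on $L_d$ are eigenvalues of $P_d$. The $\lambda$-eigenspace therefore lies in $L_q$. It is invariant under right translations, so by (C) its dimension is at least $\prod_{p\mid q}\frac{p-1}2\ge4^{-\omega(q)}q$. With $n=\lceil C\log q\rceil$ we get
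\[
4^{-\omega(q)}q\,\lambda^{2n}\le\tr P_q^{2n}=|G_q|\,r_q(n)\le Cq^{3-a}.
\]
Hence $\lambda\le e^{-(a-2)/(3C)}$ once $q$ exceeds a constant. The remaining $q$ contribute only finitely many eigenvalues. Thus there is $c\in(0,1)$ such that no $P_q$ has an eigenvalue in $(1-c,1)$.

Finally, identify $\ell^2(\Lambda/\Lambda(q))$ with the functions on $G_q$ supported on the image of $\Lambda$. This subspace is invariant under $P_q$. As $S$ generates $\Lambda$, its only fixed vectors are the functions constant on that image. For $\xi$ of mean zero we therefore have
\[
\sum_{s\in S}\|s\xi-\xi\|^2=2|S|\,\langle\xi-P_q\xi,\xi\rangle\ge2c|S|\,\|\xi\|^2 .
\]
This proves Theorem \ref{t:exp}, and by section \ref{s:gap} also Theorem \ref{t:main}. \qed

\begin{thebibliography}{99}

\bibitem{ABS} S. Arora, B. Barak and D. Steurer, \emph{Subexponential algorithms for unique games and related problems}, J. ACM 62 (2015), Art. 42.

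\bibitem{BP} W. Ballmann and P. Polymerakis, \emph{Bottom of spectra and coverings}, arXiv:1911.04371.

\bibitem{BG} J. Bourgain and A. Gamburd, \emph{Uniform expansion bounds for Cayley graphs of $\SL_2(\Fp)$}, Ann. of Math. 167 (2008), 625--642.

\bibitem{BGS10} J. Bourgain, A. Gamburd and P. Sarnak, \emph{Affine linear sieve, expanders, and sum-product}, Invent. Math. 179 (2010), 559--644.

\bibitem{BGS11} J. Bourgain, A. Gamburd and P. Sarnak, \emph{Generalization of Selberg's $3/16$ theorem and affine sieve}, Acta Math. 207 (2011), 255--290.

\bibitem{BGT} E. Breuillard, B. Green and T. Tao, \emph{Approximate subgroups of linear groups}, Geom. Funct. Anal. 21 (2011), 774--819.

\bibitem{Br} R. Brooks, \emph{The spectral geometry of a tower of coverings}, J. Differential Geom. 23 (1986), 97--107.

\bibitem{Bu} M. Burger, \emph{Spectre du Laplacien, graphes et topologie de Fell}, Comment. Math. Helv. 63 (1988), 226--252.

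\bibitem{CM} I. Calder\'on and M. Magee, \emph{Explicit spectral gap for Schottky subgroups of $\SL(2,\Z)$}, arXiv:2303.17950.

\bibitem{EMO} A. Eskin, S. Mozes and H. Oh, \emph{On uniform exponential growth for linear groups}, Invent. Math. 160 (2005), 1--30.

\bibitem{FH} W. Fulton and J. Harris, \emph{Representation theory: a first course}, Springer, 1991.

\bibitem{Ga} A. Gamburd, \emph{On the spectral gap for infinite index ``congruence'' subgroups of $\SL_2(\Z)$}, Israel J. Math. 127 (2002), 157--200.

\bibitem{He} H. A. Helfgott, \emph{Growth and generation in $\SL_2(\Z/p\Z)$}, Ann. of Math. 167 (2008), 601--623.

\bibitem{Hz} C. Herz, \emph{Sur le ph\'enom\`ene de Kunze--Stein}, C. R. Acad. Sci. Paris S\'er. A 271 (1970), 491--493.

\bibitem{LP} P. Lax and R. Phillips, \emph{The asymptotic distribution of lattice points in Euclidean and non-Euclidean spaces}, J. Funct. Anal. 46 (1982), 280--350.

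\bibitem{Pa} S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. 136 (1976), 241--273.

\bibitem{PS} L. Pyber and E. Szab\'o, \emph{Growth in finite simple groups of Lie type}, J. Amer. Math. Soc. 29 (2016), 95--146.

\bibitem{SX} P. Sarnak and X. Xue, \emph{Bounds for multiplicities of automorphic representations}, Duke Math. J. 64 (1991), 207--227.

\bibitem{Se} A. Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math. VIII, Amer. Math. Soc., 1965, 1--15.

\bibitem{Su} D. Sullivan, \emph{Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups}, Acta Math. 153 (1984), 259--277.

\bibitem{Ta} T. Tao, \emph{Product set estimates for non-commutative groups}, Combinatorica 28 (2008), 547--594.

\bibitem{Va} P. P. Varj\'u, \emph{Expansion in $\SL_d(\mathcal O_K/I)$, $I$ square-free}, J. Eur. Math. Soc. 14 (2012), 273--305.

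\end{thebibliography}

\end{document}
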